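\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sph}{Sph}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Stability conditions and cluster varieties in higher rank:\protect\\ nonexistence and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For quivers of type $A$, Allegretti constructed a holomorphic map from the space of stability conditions to the cluster variety. Such maps have been expected to arise for general quivers from solutions of Bridgeland's Riemann-Hilbert problems. We prove that no equivariant holomorphic map of this kind exists for the quiver of type $(A_{k-1},A_{n-1})$ when $k$ and $n$ are coprime and $1/k+1/n<1/2$. We then show what replaces it. The Stokes data of differential equations of order~$k$ solve the Riemann-Hilbert problem over a coisotropic submanifold of the space of stability conditions, and every nearby solution is of this form. The submanifold consists of periods of Seiberg-Witten curves. In this sense, Donaldson-Thomas theory cuts out the physical moduli space inside the space of stability conditions.
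\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Maps from the space of stability conditions to the cluster variety}

A quiver $Q$ with nondegenerate potential determines a $\mathrm{CY}_3$ triangulated category $\cD$, a space $\Sigma(Q)=\Stab^\circ(\cD)/\Sph(\cD)$ of stability conditions modulo spherical twists, and a cluster Poisson variety $\cX(Q)$. Call a heart \emph{reachable} if it is obtained from the standard heart by a sequence of simple tilts. Such a heart $\cA$ gives a chamber in $\Sigma(Q)$. It also gives a torus in $\cX(Q)$, whose characters $X_{\cA,\gamma}$ are indexed by $\gamma\in K(\cD)$.

When $Q$ is of type $A$, Allegretti~\cite{A17} used Sibuya's theory of the equation $\psi''=P(x)\psi$ to define a holomorphic map
\[
F:\Sigma(Q)\rightarrow\cX(Q).
\]
If $\sigma$ has central charge $Z$ and $\hbar$ lies in the universal cover of $\C^*$, write $\sigma/\hbar$ for the stability condition with central charge $Z/\hbar$ given by the $\C$-action. By \cite{A17,A19}, the map $F$ has the following properties.
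\begin{enumerate}
\item[(F1)] It is equivariant for the cluster modular group.
\item[(F2)] If $\sigma$ is an interior point of the chamber of $\cA$, then $X_{\cA,\gamma}(F(\sigma/\hbar))\,e^{Z(\gamma)/\hbar}\to1$ as $\hbar\to0$ in any closed subsector of the right half plane.
\item[(F3)] The value of any regular function at $F(\sigma/\hbar)$ grows at most polynomially as $\hbar\to\infty$ with bounded argument.
\end{enumerate}
These properties imply that $\hbar\mapsto F(\sigma/\hbar)$ solves the Riemann-Hilbert problem which Bridgeland~\cite{B19}, following \cite{GMN,Gaiotto}, attached to the Donaldson-Thomas invariants of~$\sigma$.

Allegretti and Bridgeland~\cite{AB} expressed the expectation that maps from stability spaces to cluster varieties exist much more generally and can be built by solving these problems. The question was raised again in~\cite{A21}, where a densely defined continuous map is constructed for quivers from surfaces. For Dynkin quivers, Bridgeland and Ruddat~\cite{BR} have proposed a description of the solutions as twistor lines.

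We study this question for the quivers of type $(A_{k-1},A_{n-1})$. The underlying graph is a rectangular grid, the cluster variety parametrizes configurations of $k+n$ points in $\mathbb{CP}^{k-1}$, and the case $k=2$ is type~$A$. Throughout the paper, $k,n\geq2$ are coprime, and
\[
N=k+n,\qquad \mu=(k-1)(n-1).
\]
Our first result is that the type $A$ picture does not extend.

\begin{theorem}
\label{thm:intrononexistence}
Let $Q$ be of type $(A_{k-1},A_{n-1})$ with $1/k+1/n<1/2$. Then there is no holomorphic map $F:\Sigma(Q)\to\cX(Q)$ satisfying (F1), (F2), and (F3).
\end{theorem}

The obstruction is local. It occurs near an explicit stability condition which has finitely many stable objects up to shift, all with Donaldson-Thomas invariant~$1$. The remaining coprime pairs give quivers of mutation type $A_{2g}$, $E_6$, and $E_8$, and for these we construct a local solution. So the inequality is the exact condition for the local obstruction (Theorem~\ref{thm:dichotomy}).

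\subsection{Differential equations of higher order}

To describe what replaces $F$, consider the $\mu$ monomials $x^{\alpha_1}y^{\alpha_2}$ with $0\leq\alpha_1\leq n-2$ and $0\leq\alpha_2\leq k-2$, and put
\[
d_\alpha=kn-k\alpha_1-n\alpha_2.
\]
No $d_\alpha$ is divisible by $N$. Let $B$ be the vector space of coefficients $u=(u_\alpha)$ of the polynomials
\[
p_u(x,y)=y^k-x^n+\sum_{d_\alpha>0}u_\alpha x^{\alpha_1}y^{\alpha_2}.
\]
It has a $\C^*$-action $(t\cdot u)_\alpha=t^{d_\alpha}u_\alpha$. The involution $\alpha\mapsto(n-2,k-2)-\alpha$ replaces $d_\alpha$ by $2N-d_\alpha$, so
\begin{equation}
\label{eqn:codimension}
\dim B=\mu-\iota,\qquad \iota=\#\{\alpha:d_\alpha>2N\}.
\end{equation}
Note that $\iota>0$ exactly when $1/k+1/n<1/2$. The curves $C_u=\{p_u=0\}$ are the Seiberg-Witten curves of the Argyres-Douglas theory of type $(A_{k-1},A_{n-1})$, and $d_\alpha/N$ is the scaling dimension of $u_\alpha$; see~\cite{CNV}.

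Fix any $u_0\in B$ with $p_{u_0}=y^k-P(x)$, where $P$ has distinct real zeros. We will identify $K(\cD)$ with $H_1(C_{u_0},\Z)$. For $u$ in a small neighborhood $B_0$ of $u_0$, the periods
\[
Z_u(\gamma)=\int_\gamma y\,dx
\]
are then central charges of stability conditions. These form a submanifold of codimension $\iota$, which we call the \emph{physical locus}.

Quantizing $p_u$ gives a differential equation of order $k$. Its subdominant solutions define a holomorphic map $H:B\to\cX$, where $\cX$ is the affinization of $\cX(Q)$. Put $t=\hbar^{-1/N}$. Let $\cB$ be the complex manifold of polynomial maps $U:\C\to B$ of the form
\begin{equation}
\label{eqn:corrections}
U_\alpha(t)=t^{d_\alpha}\Bigl(u_\alpha+\sum_{2\leq r<d_\alpha/N}u_{\alpha,r}\hbar^r\Bigr),\qquad u\in B_0,\quad u_{\alpha,r}\in\C,
\end{equation}
and set $f_U=H\circ U$.

\begin{theorem}
\label{thm:introrigidity}
If $B_0$ is sufficiently small, then the physical locus is coisotropic, and the following hold for every $U\in\cB$.
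\begin{enumerate}
\item The map $f_U$ solves the Riemann-Hilbert problem with central charge $Z_u$.
\item Every solution sufficiently close to $f_U$, for any nearby central charge, equals $f_{U'}$ for a unique $U'\in\cB$ close to $U$.
\end{enumerate}
Thus a central charge near $Z_u$ admits a solution near $f_U$ if and only if it lies in the physical locus. When it does, these solutions form a manifold of dimension $\sum_{d_\alpha>2N}(\lfloor d_\alpha/N\rfloor-1)$.
\end{theorem}

Solutions and their topology are specified in Definition~\ref{def:solution}. For example, if $(k,n)=(3,7)$, then the space of stability conditions has dimension $12$ and the physical locus is a hypersurface. Over each of its points there is a one-parameter family of solutions, obtained by adding a multiple of $\hbar^2$ to the differential operator. None of them deforms off the hypersurface.

\subsection{The physical locus and the role of the symplectic form}

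The moduli spaces which occur in physics are usually of smaller dimension than the corresponding spaces of stability conditions. It is a long-standing problem to say what singles them out~\cite{B09,KS}. Theorem~\ref{thm:introrigidity} gives a local answer in the present examples. Given one solution $f_U$, the Donaldson-Thomas invariants determine the germ of the physical locus, as the set of stability conditions to which this solution deforms.

Both theorems come from Liouville's theorem applied to the symplectic form of $\cX$. The pairing of two first order deformations of a solution is an entire function of $1/\hbar$, and it is forced to be a constant times $\hbar^{-2}$. On the other hand, the deformation in the direction $u_\alpha$ is $O(\hbar^{-d_\alpha/N})$ as $\hbar\to\infty$. Each $\alpha$ with $d_\alpha>2N$ therefore imposes a linear condition on the variation of the central charge. By~\eqref{eqn:codimension}, this gives exactly the number of conditions needed to cut out the physical locus. Theorem~\ref{thm:intrononexistence} must also deal with solutions unrelated to differential equations. There the same identity restricts the eigenvalues of a cluster automorphism at the limit point $\hbar=\infty$, and we show that no fixed point meets the restriction.

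The functional equations satisfied by Wronskians of subdominant solutions of higher order equations were studied by Dorey, Dunning, and Tateo~\cite{DDT}. Their relation to periods and integral equations was investigated in \cite{IKKS,DN}. The first part of Theorem~\ref{thm:introrigidity} builds on these ideas. The stability conditions we use come from~\cite{CNV}, and the fixed points of the cyclic shift were described by Karp~\cite{Karp}. To our knowledge, the nonexistence and rigidity statements are new.

Our results have two limitations. Theorem~\ref{thm:introrigidity} says nothing about solutions far from the $f_U$. Theorem~\ref{thm:intrononexistence} has no such restriction, but it does not exclude a map which is merely continuous, or which is defined only on a dense open set avoiding the stability conditions with central charge $Z_{u_0}$.

\subsection{Organization}

Section~\ref{sec:configurations} describes the cluster variety in terms of configurations of points. Section~\ref{sec:stability} introduces the stability conditions and their Riemann-Hilbert problems. In Section~\ref{sec:construction}, we define $H$ and prove the first part of Theorem~\ref{thm:introrigidity}. The rest of that theorem is proved in Section~\ref{sec:rigidity}. Section~\ref{sec:nonexistence} contains the proof of Theorem~\ref{thm:intrononexistence}, which does not use Sections~\ref{sec:construction} and~\ref{sec:rigidity}.

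\section{Configurations of points in $\mathbb{CP}^{k-1}$}
\label{sec:configurations}

\subsection{The moduli space}

In this section, we collect known facts about the cluster variety and fix our conventions.

\begin{definition}
Let $\cX$ be the quotient by $SL_k(\C)$ of the space of sequences $(v_j)_{j\in\Z}$ in $\C^k$ with
\[
v_{j+N}=(-1)^{k-1}v_j,\qquad \det(v_j,\dots,v_{j+k-1})=1.
\]
The \emph{shift} $R:\cX\to\cX$ replaces $v_j$ by $v_{j+1}$. It satisfies $R^N=1$.
\end{definition}

Since $k$ and $N$ are coprime, passing from vectors to lines identifies $\cX$ with the moduli space of $N$-periodic sequences in $\mathbb{CP}^{k-1}$ in which any $k$ consecutive points are independent~\cite{MOST}. It is a smooth affine variety of dimension $\mu$.

For $0\leq a\leq k$, $0\leq b\leq n$, and $m=2j+a+b-1$, put
\begin{equation}
\label{eqn:minor}
T_{a,b}(m)=\det(v_j,\dots,v_{j+a-1},\,v_{j+a+b},\dots,v_{j+k+b-1}).
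\end{equation}
This equals $1$ if $a\in\{0,k\}$ or $b\in\{0,n\}$. For the other pairs $(a,b)$, and $a+b+m$ even, the three-term Pl\"ucker relation reads
\begin{equation}
\label{eqn:Tsystem}
T_{a,b}(m-1)T_{a,b}(m+1)=T_{a-1,b}(m)T_{a+1,b}(m)+T_{a,b-1}(m)T_{a,b+1}(m),
\end{equation}
and we define
\begin{equation}
\label{eqn:crossratio}
Y_{a,b}(m)=\frac{T_{a,b-1}(m)T_{a,b+1}(m)}{T_{a-1,b}(m)T_{a+1,b}(m)}.
\end{equation}
As a ratio of four determinants, $Y_{a,b}(m)$ is unchanged by rescaling the vectors.

By Cramer's rule, the vectors satisfy the recurrence
\begin{equation}
\label{eqn:recurrence}
\sum_{a=0}^k(-1)^aT_{a,1}(2j+a)\,v_{j+a}=0.
\end{equation}
The functions $T_{a,1}(m)$ embed $\cX$ as a closed subvariety of an affine space. The image consists of the $N$-periodic recurrences of this form all of whose solutions satisfy $v_{j+N}=(-1)^{k-1}v_j$; see~\cite{MOST}. We measure distances in $\cX$ using this embedding.

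\subsection{The cluster structure}

\begin{definition}
For $m\in\Z$, let $Q_m$ be the following orientation of the grid with vertices $(a,b)$, $0<a<k$, $0<b<n$. Edges in the $a$-direction point towards the vertices with $a+b+m$ odd, and edges in the $b$-direction point away from them. The quiver \emph{of type $(A_{k-1},A_{n-1})$} is $Q=Q_0$.
\end{definition}

Mutation at all vertices with $a+b+m$ odd takes $Q_m$ to $Q_{m+1}$. Exchanging $k$ and $n$ also takes $Q_0$ to $Q_1$, so it preserves the mutation class.

The complement of the frozen divisors in the affine cone over the Grassmannian $\mathrm{Gr}(k,N)$ has a coordinate ring which is a cluster algebra~\cite{Scott}, equal to its upper cluster algebra~\cite{MS}. In the coprime case, rescaling the vectors splits this variety as $\cX\times(\C^*)^N$. Setting the frozen variables equal to $1$ gives the following.

\begin{proposition}[\cite{Scott,MS}]
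\label{prop:cluster}
The cluster tori of $Q$ are open subsets of $\cX$, and the complement of their union has codimension at least~$2$. For each $m$, the functions $T_{a,b}(m)$ and $T_{a,b}(m+1)$ form a cluster with quiver $Q_m$. The exchange relations between consecutive clusters are~\eqref{eqn:Tsystem}.
\end{proposition}

Up to signs of rows, the exchange matrix of $Q_m$ is the difference of the adjacency matrices in the two directions. Its determinant therefore has absolute value
\[
\prod_{a,b}\Bigl|2\cos\frac{\pi a}{k}-2\cos\frac{\pi b}{n}\Bigr|=\prod_{a=1}^{k-1}\frac{|\sin(\pi na/k)|}{\sin(\pi a/k)}=1.
\]
Hence the union of the cluster tori is the cluster Poisson variety $\cX(Q)$, and its Poisson structure is inverse to a symplectic form. By Proposition~\ref{prop:cluster}, this extends to a symplectic form $\varpi$ on $\cX$, which is invariant under~$R$. The Poisson coordinates of the $m$th torus are $Y_{a,b}(m+1)$ at the vertices with $a+b+m$ odd and $Y_{a,b}(m)^{-1}$ at the others.

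\section{Stability conditions and the Riemann-Hilbert problem}
\label{sec:stability}

\subsection{The spectral curve}

Write $\omega^s=e^{2\pi is/k}$ for real $s$. Let $\xi_1>\dots>\xi_n$ be the zeros of $P$. They cut the real line into intervals $I_0,\dots,I_n$, numbered from right to left. For $0<b<n$ and $l\equiv b\pmod2$, let $e_b(l)$ be the lift of $I_b$, oriented to the right, to the sheet $y=\omega^{l/2}|P|^{1/k}$ of $C_{u_0}$. The curve retracts onto the union of these arcs.

For $a+b+m$ even, define a class in $\Gamma=H_1(C_{u_0},\Z)$ by
\[
\gamma_{a,b}(m)=e_b(m+a)-e_b(m-a).
\]
These classes generate $\Gamma$, vanish for $a\in\{0,k\}$, and satisfy
\begin{equation}
\label{eqn:wave}
\gamma_{a,b}(m-1)+\gamma_{a,b}(m+1)=\gamma_{a-1,b}(m)+\gamma_{a+1,b}(m).
\end{equation}
So for each $m$, the $\mu$ classes $\gamma_v(m+1)$ and $-\gamma_v(m)$, indexed by the vertices $v=(a,b)$ of the two parities, form a basis. The period map $Z_0=Z_{u_0}$ is given by
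\[
Z_0(\gamma_{a,b}(m))=2e^{i\theta_m}\sin\frac{\pi a}{k}\int_{I_b}|P|^{1/k}dx,\qquad\theta_m=\frac\pi2+\frac{\pi m}{k}.
\]

\begin{lemma}
\label{lem:periods}
For $u$ near $u_0$, the derivatives $\partial_\alpha Z=\partial Z_u/\partial u_\alpha$ are linearly independent in $\Hom(\Gamma,\C)$.
\end{lemma}

\begin{proof}
It is enough to take $u=u_0$. Then $\partial_\alpha Z$ is the class of $-k^{-1}x^{\alpha_1}y^{-l}dx$, where $l=k-1-\alpha_2$. Different values of $l$ belong to different nontrivial characters of the covering group $\Z/k\Z$. For fixed $l$, a linear relation gives a polynomial of degree at most $n-2$ whose integral against $|P|^{-l/k}$ vanishes on each of $I_1,\dots,I_{n-1}$. Its real and imaginary parts have a zero in each of these intervals, so the polynomial is zero.
\end{proof}

\subsection{Hearts and tilting}

Put $\delta=\pi/8k$. Let $\cU\subseteq\Hom(\Gamma,\C)$ be the convex open neighborhood of $Z_0$ on which each $Z(\gamma_v(m))$ is nonzero with $|\arg Z(\gamma_v(m))-\theta_m|<\delta$.

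Identify $K(\cD)$ with $\Gamma$ by sending the simple objects of the standard heart $\cA_0$ to $\gamma_v(1)$ and $-\gamma_v(0)$. Let $\langle\,,\rangle$ be the skew form whose value on two simple objects is the number of arrows from the first to the second, minus the number in the other direction. Put $\phi_m=(\theta_m+\theta_{m+1})/2\pi$. For $Z\in\cU$, there is a unique stability condition $\sigma_Z=(Z,\mathcal{P})$ with $\mathcal{P}((\phi_0,\phi_0+1])=\cA_0$. Its stable objects can be found by mutation, as in~\cite{CNV}.

\begin{lemma}
The heart $\cA_m=\mathcal{P}((\phi_m,\phi_m+1])$ is reachable. Its quiver is $Q_m$, and its simple objects have classes $\gamma_v(m+1)$ and $-\gamma_v(m)$. The stable objects with phase in $(\phi_m,\phi_{m+1}]$ are the simple objects of classes $\gamma_v(m+1)$.
\end{lemma}

\begin{proof}
Recall from \cite{KY,BS} what happens when the heart is rotated past its simple object of smallest phase. If this object is $S_v$, then the quiver is mutated at $v$, and $[S_v]$ is replaced by $-[S_v]$. Each other simple class $[S_w]$ gains one copy of $[S_v]$ for each arrow $w\to v$.

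Suppose $\cA_m$ is as stated. The objects of classes $\gamma_v(m+1)$ have the smallest phases, and there are no arrows between them. Tilt at them in order of phase. By~\eqref{eqn:wave}, the class at any other vertex $w$ stays in the cone spanned by $-\gamma_w(m)$ and the adjacent $\gamma_v(m+1)$, and it ends at $\gamma_w(m+2)$. At an intermediate stage it is the difference of two arcs $e_b(l)$, of the form $\gamma_{w'}(m')$ with $m+2\leq m'\leq m+k$. So no other simple object is met before the phase $\phi_{m+1}$. This proves the lemma for $m\geq0$ by induction. The general case follows from $\cA_{m+2k}=\cA_m[2]$.
\end{proof}

Let $X_{m,\gamma}$ be the characters of the $m$th torus. They are determined by $X_{m,\gamma_v(l)}=Y_v(l)$ for $l=m,m+1$. The mutation formula takes the form
\begin{equation}
\label{eqn:jump}
X_{m,\gamma}=X_{m-1,\gamma}\prod_v\bigl(1+Y_v(m)\bigr)^{\langle\gamma_v(m),\gamma\rangle}.
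\end{equation}
In the coordinates $\log X_{m,\gamma}$, the form $\varpi$ is the constant symplectic form $\varpi_0$ on $\Hom(\Gamma,\C)$ inverse to $\langle\,,\rangle$. This form does not depend on $m$.

\subsection{The Riemann-Hilbert problem}

Consider the overlapping sectors
\[
S_m=\{\hbar:\theta_m-\delta\leq\arg\hbar\leq\theta_{m+1}+\delta\}
\]
in the universal cover of $\C^*$.

\begin{definition}
\label{def:solution}
A \emph{solution} with central charge $Z\in\cU$ is a holomorphic map $f$ from the universal cover of $\C^*$ to $\cX$ with the following properties.
\begin{enumerate}
\item[(RH1)] We have $f(e^{-2\pi i}\hbar)=R^kf(\hbar)$.
\item[(RH2)] For all $m$ and $\gamma$, we have $X_{m,\gamma}(f(\hbar))\,e^{Z(\gamma)/\hbar}\to1$ as $\hbar\to0$ in $S_m$.
\item[(RH3)] The pullback of any regular function grows at most polynomially as $\hbar\to\infty$.
\end{enumerate}
A sequence of solutions \emph{converges} to a solution if the central charges converge, the maps converge locally uniformly, and the limit in (RH2) is uniform along the sequence.
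\end{definition}

This is the problem of~\cite{B19} for $\sigma_Z$ with the distinguished constant term of~\cite{A21}, written in terms of a map to the cluster variety. Indeed, by (RH1), the functions $X_{m,\gamma}\circ f$ define a piecewise meromorphic map from $\C^*$ to a torus. Its jumps~\eqref{eqn:jump} are the wall-crossing transformations of the stable objects. Here the signs in the twisted torus of~\cite{B19} are removed using the quadratic refinement equal to $-1$ on every $\gamma_v(m)$. Repeated use of~\eqref{eqn:jump} extends (RH2) to closed subsectors of the half plane centered on $S_m$. Conversely, a holomorphic solution in the sense of~\cite{B19} glues to a solution in our sense.

Since $R^N=1$, a solution is a single-valued function of $t=\hbar^{-1/N}\in\C^*$.

\begin{lemma}
\label{lem:extension}
Every solution extends holomorphically to $t=0$, and its value there is fixed by~$R$.
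\end{lemma}

\begin{proof}
The variety $\cX$ is open in the projective variety $(\mathbb{CP}^{k-1})^N/\!\!/SL_k(\C)$, taken with the symmetric polarization. By coprimality, every semistable configuration is stable, so the points of this quotient are orbits. By (RH3), the map $f$ is meromorphic at $t=0$ and has a limit $([v_j])$ in the quotient. By (RH1), the limit is fixed by $R^k$, hence by $R$. Thus there is $A\in GL_k(\C)$ with $[v_j]=[A^jv_0]$ for all $j$. A stable configuration spans $\C^k$, so $v_0$ is a cyclic vector for $A$. It follows that any $k$ consecutive $v_j$ are independent, and the limit lies in~$\cX$.
\end{proof}

\section{The main construction}
\label{sec:construction}

\subsection{From polynomials to Stokes data}

Put $\hat y=-\hbar\,d/dx$. The \emph{Weyl quantization} of $p=p_u$ is the operator
\[
L_{u,\hbar}=\sum_{r\geq0}\frac{(-\hbar/2)^r}{r!}(\partial_x^r\partial_y^rp)(x,\hat y),
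\]
where powers of $x$ are written to the left. Its formal adjoint is $L_{u,-\hbar}$. It has no term of order $k-1$, so the Wronskian of any $k$ solutions is constant. If $y(x)$ is a simple root of $p$, then
\begin{equation}
\label{eqn:transport}
e^{\int y\,dx/\hbar}L_{u,\hbar}\bigl(Ae^{-\int y\,dx/\hbar}\bigr)=-\hbar\,p_y^{1/2}\frac{d}{dx}\bigl(p_y^{1/2}A\bigr)+O(\hbar^2),
\end{equation}
so the WKB amplitude is $A=p_y^{-1/2}$.

Let $y_j\sim\omega^jx^{n/k}$ be the Puiseux roots of $p$ at infinity. They are conjugate and have sum zero, so they contain no integral powers of $x$. Let $q_j$ be the sum of the terms of positive degree in a primitive of $y_j$. By homogeneity, $q_j$ involves only the $u_\alpha$ with $d_\alpha<N$. The next statement is classical; see~\cite{Sibuya} for $k=2$ and compare~\cite{DDT}.

\begin{proposition}
\label{prop:subdominant}
Let $\hbar=1$. For each $j\in\Z$, there is a unique solution $\psi_j$ of $L_{u,1}\psi=0$ such that
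\[
\hat y^{\,l}\psi_j=(\omega^jx^{n/k})^l\,x^{-n(k-1)/2k}e^{-q_j(x)}(1+o(1)),\qquad 0\leq l<k,
\]
as $x\to\infty$ in closed subsectors of $|\arg x+2\pi j/N|<(k+1)\pi/N$. It is holomorphic in $u\in B$, and the estimate is locally uniform in $u$.
\end{proposition}

\begin{proof}
In the variable $x^{1/k}$, the equation becomes a first order system whose leading eigenvalues are distinct and independent of $u$. On any sufficiently narrow sector, there is then a basis of solutions with the stated asymptotics for $k$ consecutive indices. It can be chosen holomorphic in $u$ locally, with uniform estimates~\cite{Wasow,Sibuya62}. Along $\arg x=-2\pi j/N$, the function $e^{-q_j}$ is the smallest of the $k$ exponentials. This determines $\psi_j$.

Now let $\beta=\arg(\omega^jx^{N/k})$ increase from $0$ towards $\pi+\pi/k$. For $0<r<k$, the leading terms of $\Re q_j$ and $\Re q_{j+r}$ cross exactly once, at $\beta=\pi-\pi r/k$. Just before this crossing, $e^{-q_{j+r}}$ is larger than $e^{-q_j}$. So the corresponding basis element does not occur in the expansion of $\psi_j$ on a narrow sector containing the crossing, and the asymptotic formula persists. The argument for negative $\beta$ is the same.
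\end{proof}

Any $k$ consecutive sectors in the proposition intersect in a sector of opening $4\pi/N$, and these intersections cover all directions. Evaluating there, we see that the Wronskian of $\psi_j,\dots,\psi_{j+k-1}$ is a nonzero constant independent of $u$. The ratio $\psi_{j+N}/\psi_j$ is also a constant independent of~$u$.

\begin{definition}
Let $H:B\to\cX$ be the holomorphic map sending $u$ to the configuration of lines $\C\psi_j$ in the solution space of $L_{u,1}$.
\end{definition}

The substitution $x\mapsto t^kx$ turns $L_{t\cdot u,1}$ into $t^{kn}L_{u,\hbar}$. Thus $H(t\cdot u)$ is the configuration of solutions of $L_{u,\hbar}$, again denoted $\psi_j$, whose asymptotic formulas hold for
\begin{equation}
\label{eqn:validity}
\Bigl|\frac Nk\arg x-\arg\hbar+\frac{2\pi j}k\Bigr|<\pi+\frac\pi k.
\end{equation}
Replacing $\hbar$ by $e^{-2\pi i}\hbar$ shifts $j$ by $k$, so
\begin{equation}
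\label{eqn:rotation}
H(e^{2\pi i/N}\cdot u)=R^kH(u).
\end{equation}

\subsection{Trajectories}

Let $y_+$ and $y_-$ be the branches of $P^{1/k}$ on the closed upper and lower half planes which are positive on $I_0$. On $I_b$, their arguments are $\pm\pi b/k$. Choose a point $x_b\in I_b$ for $0\leq b\leq n$.

\begin{lemma}
\label{lem:trajectory}
Let $|\chi|<\pi/2$. The path starting at $x_b$ along which
\[
\arg(y_\pm\,dx)=\pm\Bigl(\frac{\pi b}{k}+\frac\pi2\Bigr)+\chi
\]
stays in the corresponding half plane and tends to infinity. Along it, $\frac Nk\arg x$ tends to the right hand side of this equation.
\end{lemma}

\begin{proof}
By symmetry, we may take the upper sign. Write $\varphi$ for the right hand side. In terms of arc length, the path satisfies $x'=e^{i\beta}$ with $\beta=\varphi-\arg y_+(x)$, and
\[
\beta'=-\frac1k\sum_c\Im\frac{e^{i\beta}}{x-\xi_c}.
\]
In the open upper half plane, this is positive at $\beta=0$ and negative at $\beta=\pi$. Since $\beta$ starts in $(0,\pi)$, it stays there, and $\Im x$ increases. The integral $\int y_+dx$ moves along a straight line with speed bounded below, so $x\to\infty$. This integral is asymptotic to $\frac kNxy_+$, so $\arg x-\beta\to0$ modulo $2\pi$. Both angles lie in $(0,\pi)$, so $\arg x-\beta\to0$. The last claim follows because $\arg y_+-\frac nk\arg x\to0$.
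\end{proof}

\subsection{Asymptotics of the cluster coordinates}

We need only the leading WKB approximation, so no Borel summation is involved.

\begin{proposition}
\label{prop:WKB}
There is a neighborhood $B_0$ of $u_0$ such that, uniformly for $u\in B_0$,
\[
Y_{a,b}(m)\bigl(H(t\cdot u)\bigr)=e^{-Z_u(\gamma_{a,b}(m))/\hbar}\,(1+O(\hbar))
\]
as $\hbar\to0$ with $|\arg\hbar-\theta_m|\leq\pi/k+\delta$.
\end{proposition}

\begin{proof}
Put $\vartheta=\arg\hbar-\theta_m$, and choose $\chi\in\{0,\pm3\pi/4k\}$ with $|\chi-\vartheta|\leq3\pi/8k$. We use the finitely many paths of Lemma~\ref{lem:trajectory} with these values of $\chi$.

\emph{Step 1: Approximate solutions.} Let $\Omega^\pm$ be the closed half planes with small disks around the $\xi_c$ removed. We take the disks disjoint from the paths. For $u$ near $u_0$, the polynomial $p_u$ has roots $y_r^\pm$ on $\Omega^\pm$ with $y_r^\pm/(\omega^ry_\pm)$ uniformly close to~$1$. Omitting the sign, set
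\[
E_r=\exp\Bigl(-\frac1\hbar\int_{x_0}^xy_r\,dx\Bigr),\qquad A_r=p_y(x,y_r)^{-1/2},\qquad w_r=A_rE_r.
\]
Write $\langle x\rangle=1+|x|$. When we apply $\hat y^{\,l}$ or $L_{u,\hbar}$ to $w_r$, each power of $\hbar$ comes with one derivative in $x$ and one fewer factor of $y_r$. Hence~\eqref{eqn:transport} gives
\[
\hat y^{\,l}w_r=y_r^lw_r\bigl(1+O(\hbar\langle x\rangle^{-N/k})\bigr),\qquad L_{u,\hbar}w_r=O(\hbar^2\langle x\rangle^{n-2N/k})\,w_r.
\]
For a solution $\psi$, define a vector $\varphi=(\varphi_r)_{r\in\Z/k\Z}$ by $\hat y^{\,l}\psi=\sum_r\varphi_rE_r^{-1}\hat y^{\,l}w_r$ for $0\leq l<k$. Variation of parameters yields
\begin{equation}
\label{eqn:system}
\varphi'=\bigl(-\hbar^{-1}\diag(y_r)+K\bigr)\varphi,\qquad K=O(\hbar\langle x\rangle^{-1-N/k}).
\end{equation}
In particular, the integral of $|K|$ along each of our paths is $O(\hbar)$.

\emph{Step 2: A single determinant.} Consider the determinant~\eqref{eqn:minor} formed from the $\psi_r$. Call $\{j,\dots,j+a-1\}$ the upper block of indices and $\{j+a+b,\dots,j+k+b-1\}$ the lower block. We treat each block on the path from $x_b$ in the corresponding half plane.

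Let $S$ be one of the blocks and $c$ its midpoint. On its path,
\[
\arg(\omega^ry_\pm\,dx/\hbar)=\frac{2\pi}{k}(r-c)+\chi-\vartheta.
\]
Since $|\chi-\vartheta|<\pi/k$, this has two consequences. First, for $u$ near $u_0$, the quantity $\Re(y_r\,dx/\hbar)$ is larger on the sheets in $S$ than on the others. Second, by Lemma~\ref{lem:trajectory}, the path ends in the sector~\eqref{eqn:validity} of $\psi_r$ for each $r\in S$. Rescale $\psi_r$ so that $\psi_r/w_r\to1$ in the intersection of this sector with the half plane.

Take the exterior product of the solutions of~\eqref{eqn:system} given by the $\psi_r$ with $r\in S$, and divide it by $\prod_{r\in S}E_r$. The result $\Phi$ tends to the standard basis vector $\mathbf{e}_S$ at the end of the path. It satisfies $\Phi'=(D+\widetilde K)\Phi$. Here $\widetilde K$ is induced by $K$, and $D$ is diagonal, with entries $\hbar^{-1}(\sum_{r\in S}y_r-\sum_{r\in S'}y_r)$ indexed by the sets $S'$ of $|S|$ sheets. By the first consequence, $\Re(D\,dx)\geq0$ along the path. Therefore
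\[
\Phi(x)=\mathbf{e}_S-\int_x^\infty\exp\Bigl(-\int_x^{x'}D\Bigr)\widetilde K(x')\Phi(x')\,dx',
\]
where the exponential has norm at most $1$. Thus $\Phi(x_b)=\mathbf{e}_S+O(\hbar)$.

At $x_b$, the two blocks together occupy each sheet exactly once. Evaluating the Wronskian there, we find that the determinant is
\[
c_{a,b}\prod_rE_r(x_b)\,(1+O(\hbar)),\qquad c_{a,b}=\det(A_ry_r^l)(x_b),
\]
where $r$ runs over both blocks. The product of the $p_y(x,y_r)$ is the square of the Vandermonde determinant up to sign. So $c_{a,b}^4=1$, and $c_{a,b}$ is independent of~$u$.

\emph{Step 3: The cross ratio.} In the four determinants in~\eqref{eqn:crossratio}, no index occurs both in an upper block and in a lower block. So the normalizations of the $\psi_r$ in Step~2 are compatible, and they cancel.

We compute the ratio of the constants $c_{a,b}$ at $u_0$. Rescaling the $A_r$ by constants does not change this ratio, so we may take $A_r=y_\pm^{-(k-1)/2}$. The sheets at $x_b$ are then $\omega^{r+b/2}|P|^{1/k}$ for $r=j,\dots,j+k-1$, in this order. Up to a factor depending only on $k$, we get
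\[
c_{a,b}=\exp\bigl(\pi i(k-1)(j+b-ab/k)\bigr),\qquad 2j=m+1-a-b.
\]
Hence $c_{a,b-1}c_{a,b+1}=c_{a-1,b}c_{a+1,b}$.

It remains to identify the exponent. We work modulo full preimages of paths in the $x$-plane. On these, $y\,dx$ has integral zero, since the roots of $p_u$ sum to zero. Adding such preimages closes the paths of integration in the four determinants to a cycle on $C_u$, which varies continuously with $u$. We find its class at $u_0$ by pushing the paths onto the real axis. The pieces joining $x_0$ to $\xi_1$ cancel in the cross ratio, and the last pieces, over $I_b$, form a full preimage. What is left of the chain for $T_{a,b}(m)$ is
\[
-\sum_{0<c<b}\Bigl(\sum_{r=j}^{j+a-1}e_c(2r+c)+\sum_{r=j+a+b}^{j+k+b-1}e_c(2r-c)\Bigr)\equiv\sum_{0<c<b}[a]\,(\mathsf q^{b-c}-\mathsf q^{c-b})\,e_c(m).
\]
Here $\mathsf q$ is the formal shift $e_c(l)\mapsto e_c(l+1)$, and $[a]=\mathsf q^{a-1}+\mathsf q^{a-3}+\dots+\mathsf q^{1-a}$. Now take the signed sum prescribed by~\eqref{eqn:crossratio}. Since $[a-1]+[a+1]=(\mathsf q+\mathsf q^{-1})[a]$, the terms with $c<b$ cancel. The remaining term is $[a](\mathsf q-\mathsf q^{-1})e_b(m)=\gamma_{a,b}(m)$. No nonzero sum of full preimages of the $I_c$ is a cycle, so this is the class of our cycle.
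\end{proof}

We shrink $B_0$ so that $u\mapsto Z_u$ embeds it in $\cU$, using Lemma~\ref{lem:periods}.

\begin{proof}[Proof of Theorem~\ref{thm:introrigidity}, part 1]
Condition (RH1) follows from~\eqref{eqn:rotation}. Condition (RH3) holds because $f_U$ is holomorphic at $t=0$. By~\eqref{eqn:corrections}, we have $U(t)=t\cdot(u+O(\hbar^2))$. Applying Proposition~\ref{prop:WKB} to the functions $Y_v(m)$ and $Y_v(m+1)$ gives (RH2), locally uniformly in $U$.
\end{proof}

\section{Deformations of solutions}
\label{sec:rigidity}

\subsection{First order deformations}

In this section, we show that the solutions $f_U$ have no other deformations. We begin with an injectivity property of $H$.

\begin{lemma}
\label{lem:injective}
At every point of $B$, the vectors $\partial H/\partial u_\alpha$ with $d_\alpha>N$ are linearly independent.
\end{lemma}

\begin{proof}
Let a dot denote the derivative along a linear combination of these directions, and suppose $\dot H=0$. The $q_j$ do not change. So Proposition~\ref{prop:subdominant} and Cauchy's estimate in $u$ give $\dot\psi_j=o(\psi_j)$ in the sector of $\psi_j$.

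The $\psi_j$ become a normalized sequence $(v_j)$ after multiplication by constants independent of~$u$. Since $\dot H=0$, all their Wronskians are stationary, and hence so are the coefficients of $\psi_j$ in the basis $\psi_1,\dots,\psi_k$. Define entire functions $G_0,\dots,G_{k-1}$ by
\[
\dot\psi_j=\sum_lG_l\,\hat y^{\,l}\psi_j
\]
for $1\leq j\leq k$. This equation then holds for all $j$. Using it for $k$ consecutive indices on their common sector, we get $G_lx^{nl/k}\to0$. These sectors cover all directions, so $G_l=0$. Thus $\dot L\psi_j=0$ for all $j$. The operator $\dot L$ has order less than $k$, so it vanishes, and $\dot u=0$.
\end{proof}

\begin{definition}
A \emph{first order deformation} of $f_U$ with leading term $\dot Z\in\Hom(\Gamma,\C)$ is a holomorphic section $s$ of $f_U^*T\cX$ over the $t$-plane which is equivariant as in (RH1) and satisfies
\[
s(\log X_{m,\gamma})=-\dot Z(\gamma)/\hbar+o(1)
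\]
as $\hbar\to0$ in $S_m$.
\end{definition}

Differentiating Proposition~\ref{prop:WKB} in $u$, which is allowed by Cauchy's estimate, we see that
\[
s_\alpha(t)=t^{d_\alpha}\frac{\partial H}{\partial u_\alpha}(U(t))
\]
is a first order deformation with leading term $\partial_\alpha Z$. By Lemma~\ref{lem:periods}, the $s_\alpha(t)$ are independent for large $t$. The derivatives of $f_U$ with respect to the coordinates of $\cB$ are the $s_\alpha$ and the $\hbar^rs_\alpha$ with $2\leq r<d_\alpha/N$. They are linearly independent, so $U\mapsto f_U$ is locally injective.

\begin{proposition}
\label{prop:firstorder}
Every first order deformation of $f_U$ is the derivative of $f_U$ along a tangent vector to $\cB$. The physical locus is coisotropic.
\end{proposition}

\begin{proof}
Let $s$ have leading term $\dot Z$. The function $\varpi(s,s_\alpha)$ is entire in $t$ and invariant under $t\mapsto e^{2\pi i/N}t$, so it is entire in $1/\hbar=t^N$. It vanishes at $t=0$, and as $\hbar\to0$ it equals $\hbar^{-2}\varpi_0(\dot Z,\partial_\alpha Z)+o(\hbar^{-1})$. By Liouville's theorem,
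\begin{equation}
\label{eqn:Liouville}
\varpi(s,s_\alpha)=t^{2N}\varpi_0(\dot Z,\partial_\alpha Z).
\end{equation}
The left hand side is divisible by $t^{d_\alpha}$. Hence both sides vanish when $d_\alpha>2N$.

Thus $\dot Z$ lies in the symplectic orthogonal of the $\iota$ independent vectors $\partial_\alpha Z$ with $d_\alpha>2N$. Taking $s=s_\beta$ shows that this orthogonal contains every $\partial_\beta Z$. By~\eqref{eqn:codimension}, it is spanned by them. This proves that the physical locus is coisotropic. It also allows us to assume $\dot Z=0$, after subtracting a constant combination of the $s_\beta$.

Now~\eqref{eqn:Liouville} says that $s(t)$ is orthogonal to all $s_\alpha(t)$. For large $t$, the orthogonal of these vectors has dimension $\iota$ and is spanned by the $s_\alpha(t)$ with $d_\alpha>2N$. So
\[
s=\sum_{d_\alpha>2N}h_\alpha s_\alpha.
\]
By Lemma~\ref{lem:injective} and analytic continuation, each $t^{d_\alpha}h_\alpha$ is entire in $t$. By equivariance, $h_\alpha$ is a single-valued function of $\hbar$. Since $\dot Z=0$, we have $h_\alpha=o(\hbar)$ as $\hbar\to0$. Therefore $h_\alpha$ is a linear combination of the $\hbar^r$ with $2\leq r<d_\alpha/N$.
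\end{proof}

\subsection{Rigidity}

To pass from first order deformations to actual ones, we need to control the difference of two solutions near $\hbar=0$. For a solution $f$ and small $\hbar\in S_m$, write
\[
X_{m,\gamma}(f(\hbar))=\exp\bigl(-Z(\gamma)/\hbar+\ell_m(\hbar)(\gamma)\bigr),
\]
where $\ell_m(\hbar)\in\Hom(\Gamma,\C)$ tends to $0$ with $\hbar$. For $\epsilon>0$ and two solutions $f$ and $f'$, put
\[
\rho(f,f')=|Z-Z'|+\sup_{|\hbar|\geq\epsilon/2}|f(\hbar)-f'(\hbar)|.
\]
By Lemma~\ref{lem:extension}, the supremum is over a closed disk in the $t$-plane, and it is attained on the boundary.

\begin{lemma}
\label{lem:estimate}
Consider a set of solutions for which (RH2) holds uniformly and whose central charges lie in a compact subset of $\cU$. There are $\epsilon>0$ and $C>0$ such that any two of them satisfy
\[
|\ell_m(\hbar)-\ell_m'(\hbar)|\leq C\rho(f,f')\,|\hbar|\qquad\text{for }\hbar\in S_m,\ |\hbar|\leq\epsilon.
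\]
\end{lemma}

\begin{proof}
Take $\epsilon$ so small that all coordinates of the $\ell_m$, in a fixed basis of $\Gamma$, are bounded by $1$ for $|\hbar|\leq\epsilon$. Write $\rho=\rho(f,f')$ and $D_m=\ell_m-\ell_m'$. Let $M$ be the supremum of the $|D_m|$ on these truncated sectors.

For $\epsilon/2\leq|\hbar|\leq\epsilon$, both solutions lie in a fixed compact subset of the $m$th torus, so $|D_m|\leq C_\epsilon\rho$. On $S_{m-1}\cap S_m$, the functions $Y_v(m)$ are exponentially small along both solutions. So~\eqref{eqn:jump} gives
\begin{equation}
\label{eqn:smalljump}
|D_m-D_{m-1}|\leq C_1e^{-c/|\hbar|}(\rho+M),
\end{equation}
with $C_1$ and $c>0$ independent of $\epsilon$.

Suppose $|\hbar|\leq\epsilon/2$ and $\theta_m\leq\arg\hbar\leq\theta_{m+1}$. By (RH1), we may regard the $D_m$ as functions on $2k$ sectors covering the punctured disk of radius $\epsilon$. Cut this disk along one ray in each overlap, at angular distance at least $\delta$ from $\hbar$. Apply Cauchy's formula on each piece with the kernel $\hbar\,d\zeta/(\zeta(\zeta-\hbar))$, and add. The origin contributes nothing, because $D_m\to0$ there. We obtain
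\begin{equation}
\label{eqn:Cauchy}
|D_m(\hbar)|\leq|\hbar|\Bigl(C_\epsilon'\rho+C_2(\rho+M)\int_0^\epsilon e^{-c/r}\frac{dr}{r^2}\Bigr),
\end{equation}
with $C_2$ independent of $\epsilon$. For small $\epsilon$, these estimates give $M\leq C_\epsilon''\rho+M/2$. Substituting $M\leq2C_\epsilon''\rho$ into \eqref{eqn:smalljump} and~\eqref{eqn:Cauchy} proves the lemma.
\end{proof}

The following is the precise form of the second part of Theorem~\ref{thm:introrigidity}.

\begin{theorem}
Let $f_j$ be a sequence of solutions converging to $f_U$. Then for all large $j$, we have $f_j=f_{U_j}$, where $U_j\to U$ in $\cB$.
\end{theorem}

\begin{proof}
Choose a closed ball around $U$ on which $U'\mapsto f_{U'}$ is injective. Apply Lemma~\ref{lem:estimate} to the set consisting of these $f_{U'}$ and the $f_j$. Then $\rho(f_j,f_U)\to0$. Let $U_j$ minimize $\rho(f_j,f_{U'})$ over the ball, and let $\rho_j$ be the minimum. We have $\rho_j\to0$, and $U_j\to U$ by injectivity.

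Suppose $\rho_j>0$ for infinitely many $j$. By Lemma~\ref{lem:estimate}, the entire functions $(f_j-f_{U_j})/\rho_j$ are uniformly bounded on each compact subset of the $t$-plane. Along a subsequence, they converge to a section $s$ of $f_U^*T\cX$. We may also assume that the differences of the central charges, divided by $\rho_j$, converge to some $\dot Z$. The estimate of Lemma~\ref{lem:estimate} passes to the limit and shows that $s$ is a first order deformation with leading term $\dot Z$.

By Proposition~\ref{prop:firstorder}, the pair $(\dot Z,s)$ is the derivative of $(Z_u,f_U)$ along a tangent vector $V$ to $\cB$. Hence
\[
\rho(f_j,f_{U_j+\rho_jV})=o(\rho_j).
\]
For large $j$, the point $U_j+\rho_jV$ lies in the ball. This contradicts the choice of~$U_j$.
\end{proof}

The dimension in Theorem~\ref{thm:introrigidity} is the number of coefficients $u_{\alpha,r}$ in~\eqref{eqn:corrections}. This completes the proof of that theorem.

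\section{The obstruction to an equivariant map}
\label{sec:nonexistence}

\subsection{Equivariant families}

Since $k$ and $n$ can be exchanged, we assume in this section that $k$ is odd. The reflection $(a,b)\mapsto(k-a,b)$ is then an isomorphism $Q_0\to Q_1$. It defines an element $g$ of the cluster modular group. This element acts on $\cX$, preserving $\varpi$, by
\[
g^*T_{a,b}(m)=T_{k-a,b}(m+1).
\]
Thus $g^2=R$ and $g^{2N}=1$.

The same reflection matches the simple objects of $\cA_0$ and $\cA_1$. On $\Gamma$, it induces the automorphism
\[
\lambda(\gamma_{a,b}(m))=\gamma_{k-a,b}(m+1),\qquad\text{that is,}\qquad\lambda(e_b(l))=-e_b(l+k+1).
\]
The eigenvalues of $\lambda$ are the $k$th roots of $-1$ other than $-1$, each with multiplicity $n-1$. The map $\Lambda Z=e^{-\pi i/k}Z\circ\lambda$ preserves $\cU$, fixes $Z_0$, and satisfies $\Lambda^k=1$.

\begin{definition}
An \emph{equivariant family} consists of solutions $f_Z$ with central charge $Z$, for $Z$ in a connected $\Lambda$-invariant open neighborhood of $Z_0$ in $\cU$, such that $f_Z(\hbar)$ is jointly holomorphic and
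\begin{equation}
\label{eqn:equivariance}
g\,f_Z(\hbar)=f_{\Lambda Z}(e^{-\pi i/k}\hbar).
\end{equation}
We do not assume that (RH2) or (RH3) is uniform in $Z$.
\end{definition}

An isomorphism between the quivers of two reachable hearts identifies their chambers, by matching the central charges of simple objects. It also identifies their tori. Condition (F1) says that $F$ intertwines these identifications. We will use it only for the element $g$.

\begin{lemma}
\label{lem:family}
If $F$ is holomorphic and satisfies (F1), (F2), and (F3), then $f_Z(\hbar)=F(\sigma_Z/\hbar)$ is an equivariant family.
\end{lemma}

\begin{proof}
For $\arg\hbar$ near $\pi\phi_1$, the point $\sigma_Z/\hbar$ lies in the chamber of $\cA_1$. The matching point in the chamber of $\cA_0$ has central charge $Z\circ\lambda/\hbar$, so it is $\sigma_{\Lambda Z}/(e^{-\pi i/k}\hbar)$. Thus (F1) gives~\eqref{eqn:equivariance} for these $\hbar$, and analytic continuation gives it for all $\hbar$. Iterating $2k$ times gives (RH1). The sector $S_m$ is a closed subsector of the half plane centered on $\arg\hbar=\pi\phi_m$, so (F2) gives (RH2). Finally, (F3) gives (RH3).
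\end{proof}

Theorem~\ref{thm:intrononexistence} therefore follows from the next result.

\begin{theorem}
\label{thm:dichotomy}
An equivariant family exists if and only if $1/k+1/n>1/2$.
\end{theorem}

\subsection{Fixed points and their eigenvalues}

At a fixed point of $R$, the recurrence~\eqref{eqn:recurrence} has constant coefficients. All its solutions are $N$-periodic, so its characteristic roots form a set $I$ of $k$ distinct $N$th roots of unity; compare~\cite{Karp}. In particular, $R$ has finitely many fixed points. If the point is fixed by $g$, then the characteristic polynomial is antipalindromic. In this case,
\[
I=I^{-1},\qquad1\in I,\qquad-1\notin I.
\]

\begin{lemma}
\label{lem:multiplicity}
Let $p$ be a fixed point of $g$ with root set $I$, and let $\eta^{2N}=1$. The multiplicity of $\eta$ as an eigenvalue of $g$ on $T_p\cX$ is
\[
\mathrm{mult}(\eta)=\max\Bigl(0,\ \frac{k-1}2-\#\{z\in\eta I\cap\eta^{-1}I:0<\arg z\leq\pi\}\Bigr).
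\]
In particular, $\mathrm{mult}(1)=0$.
\end{lemma}

\begin{proof}
The automorphism $g$ acts linearly on the coefficients $T_{a,1}(m)$. A variation of these coefficients has eigenvalue $\eta$ exactly when $\dot T_{a,1}(m)=c_a\eta^m$ with $c_a=c_{k-a}$. Put
\[
c(z)=\sum_{a=1}^{k-1}(-1)^ac_az^a=(z-1)z^{(k-1)/2}h(z+z^{-1}).
\]
Here $h$ ranges over the polynomials of degree less than $(k-1)/2$.

The variation is tangent to $\cX$ if and only if each solution $v_j=z^j$, $z\in I$, deforms to first order as an $N$-periodic solution. Applying the varied coefficients to $z^j$ gives $c(\eta z)(\eta^2z)^j$. This sequence lies in the image of the original recurrence operator on $N$-periodic sequences if and only if $\eta^2z\notin I$ or $c(\eta z)=0$. So the condition is that $c$ vanish on $\eta I\cap\eta^{-1}I$. This set is invariant under inversion, and the formula follows by counting the zeros imposed on $h$.
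\end{proof}

The $k$th roots of unity divide the unit circle into $k$ open arcs, whose midpoints are the $k$th roots of $-1$. Since $k$ and $2N$ are coprime and $\mathrm{mult}(1)=0$, every eigenvalue of $g$ lies in one of these arcs.

\begin{definition}
A fixed point $p$ of $g$ is \emph{balanced} if the arc containing $-1$ contains no eigenvalue of $g$ on $T_p\cX$, and every other arc contains $n-1$ eigenvalues, counted with multiplicity.
\end{definition}

\begin{proposition}
\label{prop:balanced}
If there is an equivariant family, then $g$ has a balanced fixed point.
\end{proposition}

\begin{proof}
The Laurent coefficients of $f_Z$ in $t$ are holomorphic in $Z$. So by Lemma~\ref{lem:extension}, the family extends holomorphically across $t=0$. Its value $p$ there is independent of $Z$, since $R$ has finitely many fixed points. By~\eqref{eqn:equivariance}, $p$ is fixed by $g$.

Let $\varpi_t$ be the pullback of $\varpi$ under $Z\mapsto f_Z$ at a fixed value of $t$. We claim that
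\begin{equation}
\label{eqn:symplectic}
\varpi_t=t^{2N}\varpi_0.
\end{equation}
For each positive integer $j$, consider the set of $Z$ such that
\[
|X_{m,\gamma}(f_Z(\hbar))e^{Z(\gamma)/\hbar}-1|\leq1/2
\]
whenever $X_{m,\gamma}$ is a cluster variable of the $m$th torus, $\hbar\in S_m$, and $|\hbar|\leq1/j$. These sets are closed, and by (RH2) they cover the parameter space. By Baire's theorem, one of them has an interior point. Near this point, Cauchy's estimate in $Z$ gives $\varpi_t=t^{2N}\varpi_0+O(t^N)$ as $t\to\infty$. Iterating~\eqref{eqn:equivariance} $k$ times shows that $\varpi_t$ is an entire function of $t^{2N}$. It vanishes at $t=0$ because $p$ is constant. This proves~\eqref{eqn:symplectic} on an open set of $Z$, and hence for all $Z$.

Since $g$ has finite order, we can choose coordinates at $p$ in which it is diagonal, with eigenvalues $\eta_1,\dots,\eta_\mu$. Choose also an eigenbasis for $\Lambda$, with eigenvalues $e^{-\pi i/k}\nu_1,\dots,e^{-\pi i/k}\nu_\mu$. The $\nu_j$ are the eigenvalues of $\lambda$. For small $t$, let $J(t)$ be the Jacobian matrix of $Z\mapsto f_Z$ at $Z_0$. With $\kappa=e^{\pi i/kN}$, equation~\eqref{eqn:equivariance} gives
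\[
\eta_rJ_{rj}(t)=\kappa^{-N}\nu_jJ_{rj}(\kappa t).
\]
So $t^d$ can occur in $J_{rj}$ only if $\eta_r/\nu_j=\kappa^{d-N}$. For $0\leq d\leq2N$, this implies that $\eta_r$ lies in the arc with midpoint $\nu_j$.

By~\eqref{eqn:symplectic}, there is a holomorphic matrix $K(t)$ with $KJ=t^{2N}\mathrm{Id}$. Let $\bar J$ be the Taylor polynomial of $J$ of degree $2N$. Then $K\bar J=t^{2N}(\mathrm{Id}+O(t))$, so $\det\bar J\neq0$. A nonzero term of this determinant gives a bijection between the $\eta_r$ and the $\nu_j$ under which matched eigenvalues lie in the same arc. Hence $p$ is balanced.
\end{proof}

\begin{proposition}
\label{prop:nobalanced}
If $1/k+1/n<1/2$, then $g$ has no balanced fixed point.
\end{proposition}

\begin{proof}
The hypothesis implies $k,n\geq3$. Suppose $p$ is balanced. Let its root set $I$ consist of $\beta$ maximal blocks of consecutive $N$th roots of unity.

First take $\eta=-e^{\pi i/N}$, which lies in the arc containing $-1$. The set $\eta I\cap\eta^{-1}I$ consists of the negatives of the midpoints of the $k-\beta$ adjacent pairs in $I$. It is invariant under inversion. It does not contain $-1$, because $1$ is not such a midpoint. By Lemma~\ref{lem:multiplicity}, $\mathrm{mult}(\eta)\geq(\beta-1)/2$. Hence $\beta=1$, and
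\[
I=\{e^{2\pi ir/N}:|r|\leq(k-1)/2\}.
\]

For $\eta=e^{\pi il/N}$ with $1\leq l\leq k$, the set $\eta I\cap\eta^{-1}I$ now contains the $k-l$ points
\[
e^{\pi ir/N},\qquad|r|\leq k-1-l,\quad r\equiv l\pmod2.
\]
If also $l\leq n$, it contains no others. Lemma~\ref{lem:multiplicity} gives
\[
\mathrm{mult}(-e^{3\pi i/N})=1,\qquad\mathrm{mult}(e^{\pi il/N})\leq\lfloor l/2\rfloor.
\]
The inequality also holds for $l>k$, since every multiplicity is at most $(k-1)/2$.

By the equality, $-e^{3\pi i/N}$ lies outside the arc containing $-1$. This means $3/N>1/k$, or $n<2k$. So $h=\lfloor2N/k\rfloor$ is one of $2,3,4,5$. The arc $0<\arg\eta<2\pi/k$ contains $n-1$ eigenvalues, so
\[
n-1\leq\sum_{l=1}^h\lfloor l/2\rfloor.
\]
The right hand side is $1,2,4,6$ in the four cases.
\begin{enumerate}
\item If $h=2$, then $n\leq2$, which is excluded.
\item If $h=3$, then $n=3$ and $n<k<2n$, so $(k,n)=(5,3)$.
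\item If $h=4$, then $n\leq5$ and $k<n<3k/2$, so $(k,n)=(3,4)$.
\item If $h=5$, then $n\leq7$ and $3k/2<n<2k$, so $(k,n)=(3,5)$.
\end{enumerate}
Each of these pairs has $1/k+1/n>1/2$, a contradiction.
\end{proof}

\subsection{Proof of the dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Coprime integers $k,n\geq2$ cannot satisfy $1/k+1/n=1/2$. If $1/k+1/n<1/2$, then there is no equivariant family, by Propositions~\ref{prop:balanced} and~\ref{prop:nobalanced}.

Suppose $1/k+1/n>1/2$. Then $\iota=0$, so $u\mapsto Z_u$ is a local biholomorphism at $u_0$. By Theorem~\ref{thm:introrigidity}, the maps $f_{Z_u}=H(t\cdot u)$ form a holomorphic family of solutions near $Z_0$. It remains to check~\eqref{eqn:equivariance}. Since $k$ and $2N$ are coprime, it is enough to check its $k$th and $2N$th iterates.

The $k$th iterate says that $g^kf_Z(\hbar)=f_Z(e^{-\pi i}\hbar)$. The Wronskian of $\psi_{j+1},\dots,\psi_{j+k-1}$ solves the adjoint equation $L_{u,-\hbar}\psi=0$. By Proposition~\ref{prop:subdominant} and~\eqref{eqn:validity}, it spans the $j$th subdominant line for the parameter $e^{-\pi i}\hbar$. So if $f_Z(\hbar)=(v_j)$, then $f_Z(e^{-\pi i}\hbar)$ is the dual configuration $v_j^*=\det(\,\cdot\,,v_{j+1},\dots,v_{j+k-1})$. This configuration satisfies the adjoint of~\eqref{eqn:recurrence}, namely
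\[
\sum_{a=0}^k(-1)^aT_{k-a,1}(2j+a+k)\,v^*_{j+a}=0;
\]
see~\cite{MOST}. It is therefore $g^kf_Z(\hbar)$.

The $2N$th iterate says that $f_Z$ at $t$ equals $f_{\Lambda^{2N}Z}$ at $\omega t$. The map $(x,y)\mapsto(x,\omega^ny)$ takes $C_u$ to $C_{\omega\cdot u}$ and induces $\lambda^{2N}$ on $\Gamma$. Hence $\Lambda^{2N}Z_{\omega\cdot u}=Z_u$. For $Z=Z_{\omega\cdot u}$, both sides are then equal to $H(\omega t\cdot u)$.
\end{proof}

Together with Lemma~\ref{lem:family}, this proves Theorem~\ref{thm:intrononexistence}.

\begin{thebibliography}{99}

\bibitem{A17} Allegretti, D.G.L. (2018). Stability conditions and cluster varieties from quivers of type~$A$. \emph{Adv. Math.} 337.

\bibitem{A19} Allegretti, D.G.L. (2019). Voros symbols as cluster coordinates. \emph{J. Topol.} 12.

\bibitem{A21} Allegretti, D.G.L. (2021). Stability conditions, cluster varieties, and Riemann-Hilbert problems from surfaces. \emph{Adv. Math.} 380. arXiv:1912.05938.

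\bibitem{AB} Allegretti, D.G.L. and Bridgeland, T. (2020). The monodromy of meromorphic projective structures. \emph{Trans. Amer. Math. Soc.} 373. arXiv:1802.02505.

\bibitem{B09} Bridgeland, T. (2009). Spaces of stability conditions. In \emph{Algebraic Geometry, Seattle 2005}, Proc. Sympos. Pure Math. 80.

\bibitem{B19} Bridgeland, T. (2019). Riemann-Hilbert problems from Donaldson-Thomas theory. \emph{Invent. Math.} 216. arXiv:1611.03697.

\bibitem{BR} Bridgeland, T. and Ruddat, H. (2025). Clusters, twistors and stability conditions~I. arXiv:2505.03433.

\bibitem{BS} Bridgeland, T. and Smith, I. (2015). Quadratic differentials as stability conditions. \emph{Publ. Math. IH\'ES} 121.

\bibitem{CNV} Cecotti, S., Neitzke, A., and Vafa, C. (2010). R-twisting and 4d/2d correspondences. arXiv:1006.3435.

\bibitem{DDT} Dorey, P., Dunning, C., and Tateo, R. (2000). Differential equations for general $SU(n)$ Bethe ansatz systems. \emph{J. Phys. A} 33.

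\bibitem{DN} Dumas, D. and Neitzke, A. (2020). Opers and nonabelian Hodge: numerical studies. arXiv:2007.00503.

\bibitem{Gaiotto} Gaiotto, D. (2014). Opers and TBA. arXiv:1403.6137.

\bibitem{GMN} Gaiotto, D., Moore, G.W., and Neitzke, A. (2010). Four-dimensional wall-crossing via three-dimensional field theory. \emph{Comm. Math. Phys.} 299.

\bibitem{IKKS} Ito, K., Kondo, T., Kuroda, K., and Shu, H. (2021). WKB periods for higher order ODE and TBA equations. \emph{J. High Energy Phys.} 2021(10).

\bibitem{Karp} Karp, S.N. (2019). Moment curves and cyclic symmetry for positive Grassmannians. \emph{Bull. Lond. Math. Soc.} 51.

\bibitem{KY} Keller, B. and Yang, D. (2011). Derived equivalences from mutations of quivers with potential. \emph{Adv. Math.} 226.

\bibitem{KS} Kontsevich, M. and Soibelman, Y. (2008). Stability structures, motivic Donaldson-Thomas invariants and cluster transformations. arXiv:0811.2435.

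\bibitem{MOST} Morier-Genoud, S., Ovsienko, V., Schwartz, R.E., and Tabachnikov, S. (2014). Linear difference equations, frieze patterns, and the combinatorial Gale transform. \emph{Forum Math. Sigma} 2. arXiv:1309.3880.

\bibitem{MS} Muller, G. and Speyer, D.E. (2016). Cluster algebras of Grassmannians are locally acyclic. \emph{Proc. Amer. Math. Soc.} 144.

\bibitem{Scott} Scott, J.S. (2006). Grassmannians and cluster algebras. \emph{Proc. London Math. Soc.} 92.

\bibitem{Sibuya62} Sibuya, Y. (1962). Simplification of a system of linear ordinary differential equations about a singular point. \emph{Funkcial. Ekvac.} 4.

\bibitem{Sibuya} Sibuya, Y. (1975). \emph{Global theory of a second order linear ordinary differential equation with a polynomial coefficient}. North-Holland.

\bibitem{Wasow} Wasow, W. (1965). \emph{Asymptotic expansions for ordinary differential equations}. Interscience.

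\end{thebibliography}

\end{document}
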